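\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Entangled Commutation Relations in Operator Norm\\
and the Evolution beyond the van Hove Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accardi, Aref'eva and Volovich found that the matrix elements of the collective
operators of a translation invariant particle--boson Hamiltonian are governed,
in the stochastic limit, by entangled commutation relations. We consider a
non-relativistic particle in $\R^3$ and massless or massive bosons, and prove
that these relations hold in operator norm. On the states with at most $n$
bosons the error is $O((n+1)\lambda^\alpha)$ for every $\alpha<1$, where
$\lambda$ is the coupling constant. No exponent larger than $1$ is possible in
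general. We then prove a norm estimate for the evolution operator of the
particle and the field. On the states with at most $T$ bosons, and for times up
to $T/\lambda^2$, it differs from an explicit normally ordered series by
$O(\lambda^\alpha T^7)$. Thus the stochastic description remains valid up to
times $\lambda^{-2-\kappa}$, $\kappa<1/7$. For the infrared singular form factor
of the massless Nelson model the same estimates hold with $\alpha<1/2$. As an
application we obtain the wave function of an emission cascade.
\end{abstract}

\section{Introduction}

A particle which radiates slowly is never in the asymptotic regime of
scattering theory during the process that one wants to describe. If the coupling
constant is $\lambda$, it emits about one quantum in a time $\lambda^{-2}$, the
scale singled out by van Hove \cite{vH}. The stochastic limit \cite{AFL} is an
attempt to describe on this scale both the particle and the radiation, by
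replacing the field with a quantum noise.

For a system with finitely many levels the noise is bosonic, and the theory is
well developed. Derezi\'nski and De Roeck \cite{DD} proved strong convergence of
the whole unitary evolution to a quantum Langevin dynamics.

For a particle with recoil the noise is different. Accardi and Lu \cite{AL}
discovered that only non-crossing diagrams survive, and were led to the
interacting Fock space and to stochastic equations on Hilbert modules. This was
developed in \cite{Go,AKV,Sk} and, for Gaussian states of the field, in
\cite{Ko}. Accardi, Aref'eva and Volovich \cite{AAV} traced the phenomenon to
conservation of momentum. Their main theorem says that the matrix elements of
products of collective operators, between states with one particle and no
bosons, converge as distributions to those of a master field with
\begin{equation}\label{ent}
B(p,k,t)B^+(p',k',t')=2\pi\,\delta(t-t')\,\delta(p-p')\,\delta(k-k')\,
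\delta(E(p,k))\,n(p).
\end{equation}
Here $E(p,k)$ is the energy change in the vertex and $n(p)$ is the particle
density. These are the entangled commutation relations. The second half of their
program, the limit of the evolution operator, is not treated in \cite{AAV}.

The convergence results just quoted for a particle with recoil concern matrix
elements. As far as we know, neither an estimate in norm nor a rate has been
obtained for the evolution of the particle together with the field.

In this paper we prove three results.
\begin{itemize}
\item The relations (\ref{ent}) hold in {\it operator norm}, with an essentially
optimal rate, on all states with at most $\lambda^{-1+\varepsilon}$ bosons
(Theorem 1).
\item The {\it evolution operator} is close in operator norm to an explicit
normally ordered series, for times which exceed the van Hove time by a power of
$1/\lambda$ (Theorem 2).
\item At every fixed macroscopic time the evolution operator and its adjoint
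converge strongly to a unitary operator on the interacting Fock space and its
adjoint (Theorem 3).
\end{itemize}
We work with one particle, as in the theorem of \cite{AAV}, and with the
dispersion law $p^2/2$. The example $\omega(k)=|k|$ of \cite{AAV} is included.

The proofs do not classify diagrams. An annihilator standing to the left of a
creator either absorbs the boson just created or absorbs another one. We show
that the second possibility gives an operator of small norm, and combine this
with the unitarity of the true evolution. Several tools are borrowed. The
splitting of an operator on Fock space into a diagonal and an off-diagonal part,
with the former replaced by a multiplier, is used for stochastic dynamics in
\cite{LQSY,CGT}. Damped propagators and integrals of several energy denominators
are basic in \cite{Er,ESY}. Lemma 4 is a smoothing estimate in the sense of Kato
\cite{Ka}, and the weight $D^\beta$ of Sect.~6 is of the kind introduced by
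Bourgain \cite{Bo}.

In Sect.~2 we recall the closest rigorous result on the dynamics. The model is
defined in Sect.~3, and Theorems 1 and 2 are stated in Sect.~4. They are proved
in Sects.~5 and 6. The limit evolution is constructed in Sect.~7 and applied to
cascades in Sect.~8.

\section{Erd\H os's Theorem}

Erd\H os \cite{Er} considered a particle in $\R^d$, $d\ge3$, coupled linearly to
phonons in a Gibbs state. He assumed that both dispersion laws have $2d$
derivatives and satisfy convexity and transversality conditions, and that the
form factor is smooth. He proved that, for every fixed $t$, the rescaled Wigner
function of the particle at time $t/\lambda^2$ converges weakly to a solution of
the linear Boltzmann equation. The proof is a Duhamel expansion with estimates
of individual Feynman graphs.

In this theorem the field is traced out, $t$ is fixed, and the law
$\omega(k)=|k|$ is excluded. For a static random potential, observables of the
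particle have been followed beyond the van Hove scale \cite{ESY,He,BDH}; see
also \cite{QD}. Our question is a different one. We keep the quantized field and
approximate the evolution of every state of the whole system that does not
contain too many bosons.

\section{The Stochastic Limit}

A state is a sequence of functions $\psi_j(p;k_1,\dots,k_j)$, $j\ge0$, symmetric
in the boson momenta $k_i\in\R^3$. The variable $p\in\R^3$ is the momentum of
the particle. We write $P_j$, $P_{\le j}$, $P_{>j}$ for the projections onto the
states with exactly, at most, and more than $j$ bosons. Scalar products are
antilinear in the first argument. For a function $h(p,k)$ put
\begin{align*}
(A^+[h]\psi)(p;k_1,\dots,k_{j})&=\frac1{\sqrt j}\sum_{i=1}^{j}
h(p+k_i,k_i)\,\psi(p+k_i;k_1,\dots,\widehat{k_i},\dots,k_j),\\
(A[h]\psi)(p;k_1,\dots,k_{j})&=\sqrt{j+1}\int\overline{h(p,k)}\,
\psi(p-k;k_1,\dots,k_j,k)\,dk .
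\end{align*}
These operators are adjoint to each other. Since symmetrization does not
increase the norm,
\begin{equation}\label{triv}
\|A^+[h]P_{\le j}\|^2\le (j+1)\sup_p\int|h(p,k)|^2dk .
\end{equation}
The Hamiltonian of \cite{AAV} in the one-particle sector is
$$
H=H_0+\lambda(A+A^+),\qquad H_0=\frac{p^2}2+\sum_i\omega(|k_i|),\qquad A=A[g].
$$
It is essentially self-adjoint on the vectors of $D(H_0)$ with finitely many
bosons. Indeed, $H^*\psi=\pm i\psi$ implies
$\|P_{\le j}\psi\|^2\le C\sqrt{j+1}\,\|\psi_j\|\|\psi_{j+1}\|$ for all $j$, and
this forces $\psi=0$. Emission of a boson changes $H_0$ by
$$
E(p,k)=u(|k|)-p\cdot k,\qquad u(r)=\frac{r^2}2+\omega(r).
$$

\noindent{\bf Assumptions.} The real function $\omega$ belongs to
$C^2[0,\infty)$, $\omega'(0)\ge0$, and $u''\ge c_0>0$. The form factor is
$g(p,k)=w(|k|)^{1/2}g_0(p,k)$, where $g_0$ is $C^1$, is bounded together with
its first derivatives, and vanishes for $|k|\ge\Lambda$. One of the following
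holds:
\begin{itemize}
\item[(i)] $w=1$. In this case we fix $0<\alpha<2\beta<1$.
\item[(ii)] $w(r)=1/r$ and $\omega'(0)>0$. In this case we fix
$0<\alpha<2\beta<1/2$.
\end{itemize}
Case (i) covers $\omega(r)=r$, $\sqrt{m^2+r^2}$, $r\sqrt{1+r^2}$ and constant
$\omega$. Case (ii) covers the massless Nelson model. Throughout,
$0<\lambda\le1/2$ and $L=\log(1/\lambda)$. Unless stated otherwise, the positive
constants $C,c$ depend only on $\omega,g,\alpha,\beta$.

\medskip
The rescaled collective operators are
$$
A^+_\lambda(t)=\lambda^{-1}e^{itH_0/\lambda^2}A^+e^{-itH_0/\lambda^2}
=A^+\big[\lambda^{-1}e^{itE/\lambda^2}g\big]
$$
and their adjoints $A_\lambda(t)$. The evolution operator and its equation are
$$
U_\lambda(t)=e^{itH_0/\lambda^2}e^{-itH/\lambda^2},\qquad
\frac{dU_\lambda}{dt}=-i\big(A_\lambda(t)+A^+_\lambda(t)\big)U_\lambda .
$$
For a test function $f=\theta(t)\varphi(p,k)$ we put
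$$
A_\lambda^+(f)=A^+\big[\lambda^{-1}\hat\theta(E/\lambda^2)\,\varphi g\big],
\qquad \hat\theta(e)=\int\theta(t)e^{ite}dt ,
$$
and denote the adjoint by $A_\lambda(f)$. For $\varphi=1$ this is
$\int\theta(t)A^+_\lambda(t)dt$.

The limit is expressed through the emission rates and the damping,
\begin{equation}\label{mu}
\mu(p,dk)=2\pi|g(p,k)|^2\delta(E(p,k))\,dk,\qquad
\Gamma(p)=\lim_{\eta\downarrow0}\int\frac{i\,|g(p,k)|^2}{i\eta-E(p,k)}\,dk .
\end{equation}
Lemmas 1 and 3 show that both are well defined, that $\Gamma$ is bounded, and
that $2\Re\Gamma(p)=\mu(p,\R^3)$. Finally, let
$$
\langle f_1,f_2\rangle(p)=\int dt\int\mu(p,dk)\,
\overline{f_1(t,p,k)}\,f_2(t,p,k).
$$
Functions of $p$ act as multiplication operators.

\section{Entangled Commutation Relations in Norm}

After smearing, (\ref{ent}) reads $B(f_1)B^+(f_2)=\langle f_1,f_2\rangle(p)$.
The relations between the master field and the particle density hold exactly
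before the limit:
\begin{equation}\label{mod}
F(p)A^+_\lambda(f)=A_\lambda^+\big(F(p-k)f\big),\qquad
A^+_\lambda(f)F(p)=A_\lambda^+\big(F(p)f\big).
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Let $f_i=\theta_i\varphi_i$, $i=1,2$,
where $\theta_i$ are Schwartz functions and $\varphi_i$ are bounded Lipschitz
functions. There is a constant $C$, depending also on $f_1,f_2$, such that for
all $n$ and $\lambda$}
$$
\big\|\big(A_\lambda(f_1)A^+_\lambda(f_2)-\langle f_1,f_2\rangle(p)\big)
P_{\le n}\big\|\le C(n+1)\lambda^\alpha .
$$

In particular the creators have norms of order one, rather than $\sqrt n$, as
long as $n\le\lambda^{-\alpha}$. The convergence of all correlation functions is
a consequence; see (\ref{corr}).

If the Dyson series is formally brought to normal order by the entangled
relations, one obtains
\begin{multline}\label{W}
W_\lambda(t)=\sum_{m,l\ge0}(-i)^{m+l}\int ds\,dr\;
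e^{-(t-s_m)\Gamma}A_\lambda^+(s_m)e^{-(s_m-s_{m-1})\Gamma}\cdots
A^+_\lambda(s_1)\\
\times e^{-(s_1-r_l)\Gamma}A_\lambda(r_l)\cdots
e^{-(r_2-r_1)\Gamma}A_\lambda(r_1)e^{-r_1\Gamma}.
\end{multline}
The integral is over $0<r_1<\dots<r_l<s_1<\dots<s_m<t$, and the term with
$m=l=0$ is $e^{-t\Gamma}$. We take (\ref{W}) as a definition. Only finitely many
terms contribute to $P_{\le M}W_\lambda(t)P_{\le T}$.

\medskip\noindent{\bf Theorem 2.} {\it There are constants $C,C_1,c>0$ with the
following property. Let $T\ge1$ be an integer with $C\lambda^\alpha T^7\le1$,
and let $M=\lceil C_1TL\rceil$. Then, for $0\le t\le T$,
\begin{equation}\label{main}
\big\|\big(U_\lambda(t)-P_{\le M}W_\lambda(t)\big)P_{\le T}\big\|
\le C\lambda^\alpha T^7
\end{equation}
and}
\begin{equation}\label{tail}
\|P_jW_\lambda(t)P_{\le T}\|\le CT\sqrt j\,e^{-cj/T},\qquad T<j\le M .
\end{equation}

The error in (\ref{main}) tends to zero for $T\le\lambda^{-\kappa}$ whenever
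$\kappa<1/7$ in case (i), or $\kappa<1/14$ in case (ii), if $\alpha$ is chosen
suitably. No assumption is made on the momentum or the localization of the
particle, or on the state of the bosons present initially. We do not claim that
the power $7$ is optimal.

\section{Proof of Theorem 1}

We need two properties of the energy shells. The first is the regularity of the
density of states. Write $\|\cdot\|_\beta$ for the sum of the supremum norm and
the H\"older seminorm of exponent $\beta$.

\medskip\noindent{\bf Lemma 1.} {\it For a bounded function $\varphi(k)$
vanishing for $|k|\ge\Lambda$, the image of the measure $w\varphi\,dk$ under
$k\mapsto E(p,k)$ has a density $\rho[\varphi](p,e)$. Uniformly in $p$, its
$L^1$ and $L^\infty$ norms in $e$ are at most $C\|\varphi\|_\infty$, and}
$$
|\rho[\varphi](p,e')-\rho[\varphi](p,e)|\le C\|\varphi\|_\beta|e'-e|^\beta .
$$

{\it Proof.} The function $u(r)-c_0r^2/2$ is convex and nondecreasing. Hence
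$E(p,k)-c_0|k|^2/2$ is convex in $k$, and $u'(r)\ge u'(0)+c_0r$.

Use cylindrical coordinates $(z,\eta,\vartheta)$ with axis along $p$ (any axis
if $p=0$), and put $r=\sqrt{z^2+\eta^2}$. At fixed $z$ the energy
$E=u(r)-|p|z$ increases with $\eta$, starting from $e_z=u(|z|)-|p|z$. Since
$\eta\,d\eta=r\,dE/u'(r)$,
\begin{equation}\label{rho}
\rho[\varphi](p,e)=\int_{|z|\le\Lambda,\ e_z<e}dz\,J(r)
\int_0^{2\pi}\varphi(z,\eta,\vartheta)\,d\vartheta,\qquad
J(r)=\frac{r\,w(r)}{u'(r)} ,
\end{equation}
where $r$ and $\eta$ are determined by $E=e$. This formula is our definition of
the $\delta$-function in (\ref{mu}). In both cases (i) and (ii), $J$ is bounded
and $|J'(r)|\le C/r$ for $r\le\Lambda$. This gives the $L^\infty$ bound. The
$L^1$ bound is immediate.

Let $e'=e+h$ with $0<h\le1$. The function $e_z-c_0z^2/2$ is convex in $z$, so
\begin{equation}\label{sub}
|\{z:|e_z-e|\le\delta\}|\le C\sqrt\delta\qquad(\delta>0).
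\end{equation}
The difference of the integrals (\ref{rho}) at $e'$ and $e$ has three parts.

First, the domain of integration changes. By (\ref{sub}) this contributes
$C\sqrt h\,\|\varphi\|_\infty$.

Second, $J$ changes. We multiply this change by the value of $\varphi$ at $e'$,
so only $r\le\Lambda$ matters. Since $\partial r/\partial e\le1/(c_0r)$ and
$r\ge|z|$, the change is at most $C\min(1,h/z^2)$. Its integral over $z$ is at
most $C\sqrt h$.

Third, the argument of $\varphi$ changes. We have $\partial_\eta E\ge c_0\eta$
and, by convexity, $\partial_\eta E\ge(E-e_z)/\eta$. Therefore
$(\partial_\eta E)^2\ge c_0(E-e_z)$, and $\eta$ changes by at most
$Ch(e-e_z)^{-1/2}$. This part is bounded by
$$
C\|\varphi\|_\beta\,h^\beta\int_{-\Lambda}^{\Lambda}|e-e_z|^{-\beta/2}dz
\le C\|\varphi\|_\beta\,h^\beta ,
$$
again by (\ref{sub}). For $h>1$ the $L^\infty$ bound suffices. \hfill$\Box$

\medskip
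The second property is that an energy shell cannot concentrate near a plane.
In the rest of the paper all integrals over $k$ and $k'$ containing $w$ are
restricted to the ball of radius $\Lambda$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\ell(k)=v\cdot k+z_0$ with $v\ne0$.
For all $p\in\R^3$, $y\in\R$ and all functions $\xi\ge0$,
\begin{align}
\int\frac{w(|k|)}{|\ell(k)|^{2\beta}}\,\xi(E(p,k))\,dk
&\le C|v|^{-2\beta}\int\xi(e)\,de,\label{pl1}\\
\int\frac{w(|k|)}{|\ell(k)|^{2\beta}}\,\frac{dk}{|y-E(p,k)+i\lambda^2|}
&\le C|v|^{-2\beta}L.\label{pl2}
\end{align}
The same bounds hold with $|\ell(k)|$ replaced by $|k|$ and $|v|$ by $1$.}

\medskip{\it Proof.} We may take $|v|=1$. It is enough to show that the image of
$w|\ell|^{-2\beta}dk$ under $E(p,\cdot)$ has bounded density and bounded total
mass. The last assertion then follows because $|k|\ge|v\cdot k|$.

Restrict $E(p,\cdot)$ to a plane $v\cdot k=z$, and use polar coordinates centred
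at the minimum of the restriction. By convexity the radial derivative at
distance $s$ is at least $c_0s$. So the image of the area measure of the plane
has density at most $2\pi/c_0$. Integrating over $|z|\le\Lambda$, we see that
the image of $|\ell|^{-a}dk$ has bounded density and mass for every $a<1$. This
settles case (i).

In case (ii) we have $\beta<1/4$. Choose $1<q<2$ whose conjugate exponent
satisfies $2\beta q'<1$. Then
$|k|^{-1}|\ell|^{-2\beta}\le|k|^{-q}+|\ell|^{-2\beta q'}$. The second term has
just been treated. The first has finite mass, and by the change of variables
leading to (\ref{rho}) its density is at most
$2\pi u'(0)^{-1}\int_{-\Lambda}^\Lambda|z|^{1-q}dz<\infty$. \hfill$\Box$

\medskip
Let $S$ be multiplication by a bounded function, symmetric in the boson momenta.
On the $j$-boson sector the definitions give
\begin{equation}\label{split}
A[h_1]\,S\,A^+[h_2]=\int\overline{h_1(p,k)}\,S(p-k;k_1,\dots,k_j,k)\,h_2(p,k)\,dk
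+\sum_{i=1}^jX_i .
\end{equation}
The first term is a multiplication operator, which we call {\it diagonal}. To
describe the {\it exchange} term $X_i$, use the variable $Q=p+k_i$ in place of
$p$. Then $X_i$ leaves $Q$ and the other boson momenta unchanged. It is an
integral operator in the $i$-th momentum, with kernel
\begin{equation}\label{ker}
X_i(k',k)=\overline{h_1(Q-k',k)}\;S(Q-k-k';\dots,k',\dots,k)\;h_2(Q-k,k').
\end{equation}
Its norm is at most the supremum, over the unchanged variables, of the norms of
these kernels on $L^2(\R^3)$. Recoil enters through the identity
\begin{equation}\label{rec}
E(Q-k,k')=E(Q,k')+k\cdot k' ,
\end{equation}
which shows that this energy is an affine function of $k$ with gradient $k'$.

\medskip{\it Proof of Theorem 1.} Apply (\ref{split}) with $S=1$ and
$h_i=\lambda^{-1}\hat\theta_i(E/\lambda^2)\varphi_ig$. The diagonal term equals
$$
\int\overline{\hat\theta_1(e)}\,\hat\theta_2(e)\,
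\rho\big[\bar\varphi_1\varphi_2|g_0|^2\big](p,\lambda^2e)\,de .
$$
By Lemma 1 and Plancherel's theorem it differs from $\langle f_1,f_2\rangle(p)$
by at most $C\lambda^{2\beta}$.

For an exchange term put $a=E(Q-k',k)/\lambda^2$ and $b=E(Q-k,k')/\lambda^2$.
The Schwarz inequality gives
$$
|X_i\psi(k')|^2\le C\lambda^{-4}w(|k'|)
\int w(|k|)\,|\hat\theta_1(a)|^2|\hat\theta_2(b)|\,dk\;
\int|\hat\theta_2(b)|\,|\psi(k)|^2dk .
$$
In the first integral use $|\hat\theta_2(b)|\le C|b|^{-2\beta}$. By (\ref{rec})
and (\ref{pl1}) that integral is at most $C\lambda^{2+4\beta}|k'|^{-2\beta}$.
Now integrate over $k'$. Lemma 2 gives
$\int w(|k'|)|k'|^{-2\beta}|\hat\theta_2(b)|\,dk'\le C\lambda^2$. Hence
$\|X_i\|\le C\lambda^{2\beta}$. There are at most $n$ exchange terms, and the
theorem follows. \hfill$\Box$

\medskip\noindent{\bf Remark 1.} In case (i) the theorem fails for $\alpha>1$.
Take a constant $\omega>0$ and a point $p_0$ with $p_0^2=2\omega$, so that
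$E(p_0,k)=|k-p_0|^2/2$. Let $g(p_0,p_0)=1$ and $f_1=f_2=\theta$ with
$\hat\theta(0)\neq0$. Then $\langle f_1,f_2\rangle(p_0)=0$, while the diagonal
term at $p_0$ is $\lambda\int|\hat\theta(q^2/2)|^2d^3q+o(\lambda)$. Both are
continuous in $p$ (see Sect.~7), so the norm is at least $c\lambda$ already for
$n=0$.

\medskip\noindent{\bf Remark 2.} Some condition on the dispersion law of the
particle is necessary. If it is linear, $E$ does not depend on $p$. For $g$ and
$\varphi$ independent of $p$ the creators then commute for every $\lambda$,
whereas the creators of the master field do not.

\section{Proof of Theorem 2}

The proof has four parts. We collect estimates for the free evolution. We show
that the Laplace transform of (\ref{W}) solves the resolvent equation of $H$ up
to a small operator. We bound the number of emitted bosons. Finally we use the
self-adjointness of $H$ to close the estimates.

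Put $\Sigma(p,\zeta)=\int|g(p,k)|^2(\zeta-E(p,k))^{-1}dk$ for $\Im\zeta>0$.

\medskip\noindent{\bf Lemma 3.} {\it Uniformly in $p$, the function
$\Sigma(p,\cdot)$ is bounded and $\beta$-H\"older in the closed upper
half-plane. Moreover $\Gamma(p)=i\Sigma(p,0)$ satisfies
$\|\Gamma\|_\beta\le C$ and $2\Re\Gamma(p)=\mu(p,\R^3)\ge0$.}

\medskip{\it Proof.} If $\|\rho\|_\beta\le C$, then subtracting $\rho(\Re\zeta)$
under the integral gives
\begin{equation}\label{priv}
\Big|\int\frac{\rho(e)\,de}{(\zeta-e)^2}\Big|\le C(\Im\zeta)^{\beta-1}.
\end{equation}
By Lemma 1 this bounds $\partial_\zeta\Sigma$. Integration along vertical and
horizontal segments gives the H\"older continuity up to the real axis.
Boundedness follows since $|\Sigma|\le C/\Im\zeta$. The formula for $\Re\Gamma$
is the Plemelj formula. Next,
$$
\nabla_p\Sigma(p,i\eta)=\int\frac{\nabla_p|g|^2}{i\eta-E}\,dk
-\int\frac{k\,|g|^2}{(i\eta-E)^2}\,dk .
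$$
For $\eta\le1$, Lemma 1 bounds the first term by $C(1+|\log\eta|)$, and Lemma 1
with (\ref{priv}) bounds the second by $C\eta^{\beta-1}$. Comparing $\Gamma(p)$
and $\Gamma(p')$ through the values at $\eta=|p-p'|$, we obtain
$|\Gamma(p)-\Gamma(p')|\le C|p-p'|^\beta$. \hfill$\Box$

\medskip\noindent{\bf Lemma 4.} {\it For $\xi\in L^2(\R)$ and
$\psi=P_{\le j}\psi$,}
\begin{gather}
\|\xi(H_0)A^+\psi\|^2\le C(j+1)\|\xi\|_2^2\|\psi\|^2,\label{k1}\\
\int_\R\|Ae^{-i\tau H_0}\psi\|^2d\tau=\int_\R\|A_\lambda(t)\psi\|^2dt
\le Cj\|\psi\|^2.\label{k2}
\end{gather}

{\it Proof.} We may assume that $\psi$ has exactly $j$ bosons. As in
(\ref{triv}), the left side of (\ref{k1}) is at most
$(j+1)\|\psi\|^2\sup_{p,y}\int|g|^2|\xi(y+E)|^2dk$, and Lemma 1 applies. Up to a
unitary factor, $Ae^{-i\tau H_0}\psi$ equals
$$
\sqrt j\int\overline{g(p,k)}\,e^{-i\tau E(p,k)}\psi(p-k;k_1,\dots,k_{j-1},k)\,dk .
$$
Apply Plancherel's theorem in $\tau$, the Schwarz inequality on each level set
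of $E$, and the bound $\rho[|g_0|^2]\le C$. This gives (\ref{k2}).
\hfill$\Box$

\medskip
Fix $T$, and let $M=\lceil C_1TL\rceil$. The constant $C_1\geq 3$ is chosen in
Lemma 6, and $C$ may depend on it. Note that $M>T$. For $x\in\R$ put
$$
\sigma=\lambda^2/T,\quad \zeta=x+i\sigma,\quad
G=(\zeta-H_0+i\lambda^2\Gamma)^{-1},\quad D=|x-H_0+i\lambda^2| .
$$
Both $G$ and $D$ are multiplication operators. Let $\gamma=\sup|\Gamma|$. For
real $y$ the number $z=y+i\sigma+i\lambda^2\Gamma(p)$ satisfies $|z|\ge\sigma$
and $|y+i\lambda^2|\le|z|+(1+\gamma)\lambda^2$. Hence
\begin{equation}\label{G}
|y+i\sigma+i\lambda^2\Gamma(p)|^{-1}\le CT\,|y+i\lambda^2|^{-1},
\qquad |G|\le CTD^{-1}.
\end{equation}
The first inequality also holds with $\Gamma$ replaced by $0$.

The main estimate concerns the operator
$$
Y=AGA^++i\Gamma .
$$

\noindent{\bf Lemma 5.} {\it Uniformly in $x$,}
$\ \|YD^{-\beta}P_{\le M}\|\le CT^2L^2$.

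\medskip{\it Proof.} Apply (\ref{split}) with $h_1=h_2=g$ and $S=G$.

{\it The diagonal term.} With $y=x-H_0$, it equals
$$
\Sigma(p,y+i\sigma)+\int|g(p,k)|^2K(E(p,k),k)\,dk,
$$
where
$$
K(e,k)=\frac1{y+i\sigma-e+i\lambda^2\Gamma(p-k)}-\frac1{y+i\sigma-e}.
$$
By Lemma 3, $|\Sigma(p,y+i\sigma)+i\Gamma(p)|\le CD^\beta$. By Lemma 3 and
(\ref{G}),
$$
\|K(e,\cdot)\|_\beta\le CT^2\lambda^2|y-e+i\lambda^2|^{-2}.
$$
As a function of $e$, $K$ decays quadratically and has both poles in the upper
half-plane. So $\int K(e,k)\,de=0$ for every $k$. With
$\varphi_e=|g_0(p,\cdot)|^2K(e,\cdot)$ we therefore have
$$
\int|g|^2K(E,k)\,dk=\int\big(\rho[\varphi_e](p,e)-\rho[\varphi_e](p,y)\big)\,de .
$$
By Lemma 1 the modulus of this integral is at most
$$
CT^2\lambda^2\int\frac{|e-y|^\beta\,de}{|y-e+i\lambda^2|^2}
\le CT^2\lambda^{2\beta}\le CT^2D^\beta .
$$
Thus the diagonal part of $YD^{-\beta}$ has norm at most $CT^2$.

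{\it The exchange terms.} In the notation of (\ref{ker}), let $b$ be the value
of $x-H_0$ in the initial state and $a$ its value in the intermediate state,
where both $k$ and $k'$ are present. Then
$$
b=y_1-E(Q,k),\qquad a=y_2-E(Q-k',k),\qquad a=b-E(Q-k,k'),
$$
where $y_1$ depends on neither $k$ nor $k'$, and $y_2$ does not depend on $k$.
By (\ref{rec}), $\ell(k)=b-a$ is affine in $k$ with gradient $k'$. Write
$\tilde a=|a+i\lambda^2|$ and $\tilde b=|b+i\lambda^2|$. The larger of these
numbers is at least $|\ell|/2$, and $2\beta<1$. Hence
\begin{equation}\label{ab}
\tilde a^{-1}\tilde b^{-2\beta}\le2|\ell(k)|^{-2\beta}
\big(\tilde a^{-1}+\tilde b^{-1}\big).
\end{equation}
By (\ref{G}) the kernel of $X_iD^{-\beta}$ is bounded by
$CT\sqrt{w(|k|)w(|k'|)}\,\tilde a^{-1}\tilde b^{-\beta}$. The Schwarz
inequality, (\ref{ab}) and (\ref{pl2}) give
\begin{align*}
|X_iD^{-\beta}\psi(k')|^2&\le CT^2w(|k'|)
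\int\frac{w(|k|)\,dk}{\tilde a\,\tilde b^{2\beta}}
\int\frac{|\psi(k)|^2}{\tilde a}\,dk\\
&\le CT^2L\,\frac{w(|k'|)}{|k'|^{2\beta}}\int\frac{|\psi(k)|^2}{\tilde a}\,dk .
\end{align*}
Integrate over $k'$, using $a=b-E(Q-k,k')$ and Lemma 2 once more. We obtain
$\|X_iD^{-\beta}\|\le CTL$. There are at most $M\le CTL$ such terms.
\hfill$\Box$

\medskip
Fix a unit vector $\psi=P_{\le T}\psi$. In each boson sector define
$$
\hat W=-i\int_0^\infty e^{i\zeta\tau}e^{-i\tau H_0}W_\lambda(\lambda^2\tau)\psi
\,d\tau ,
$$
and put $\hat W_j=P_j\hat W$, $\hat W^{M}=P_{\le M}\hat W$. The integrals
converge because $\Re\Gamma\ge0$. The terms of (\ref{W}) become convolutions in
$\tau$, so
$$
\hat W=\sum_{m\ge0}(\lambda GA^+)^m\hat V,\qquad
\hat V=\sum_{l=0}^T(\lambda GA)^lG\psi .
$$
In particular $\hat V=P_{\le T}\hat V$, and
\begin{equation}\label{VW}
\hat V=G(\psi+\lambda A\hat V),\qquad
\hat W^M=\hat V+\lambda GA^+\hat W^{M-1}.
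\end{equation}
The vector $\hat W^M$ belongs to $D(H_0)$ and has finitely many bosons. Using
$\zeta-H_0=G^{-1}-i\lambda^2\Gamma$ and (\ref{VW}), we find
\begin{equation}\label{res}
(\zeta-H)\hat W^M=\psi+R,\qquad
R=-\lambda^2Y\hat W^{M-1}-i\lambda^2\Gamma\hat W_M-\lambda A^+\hat W_M .
\end{equation}

Let $\tn{\cdot}$ denote the norm in $L^2(dx)$ of a vector-valued function, and
put $\nu=\lambda\tn{\hat W^M}$. This number is finite, since $\hat W^M$ is
obtained from $G\psi$ by operators bounded uniformly in $x$. The function
$|y+i\lambda^2|^{\beta-1}$ has $L^2(dy)$ norm $C\lambda^{2\beta-1}$, and
$|y+i\lambda^2|^{-1}$ has norm $C\lambda^{-1}$. So (\ref{G}), (\ref{k1}) and the
spectral theorem give
\begin{equation}\label{four}
\begin{aligned}
\tn{D^\beta G\psi}&\le CT\lambda^{2\beta-1},&
\|D^\beta G\|&\le CT\lambda^{2\beta-2},\\
\|\lambda D^\beta GA^+P_{\le M}\|&\le CT^{3/2}L^{1/2}\lambda^{2\beta},\quad&
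\|\lambda GA^+P_{\le T}\|&\le CT^{3/2}.
\end{aligned}
\end{equation}
Powers of $L$ will be absorbed by $L^{5/2}\lambda^{2\beta}\le C\lambda^\alpha$.

\medskip\noindent{\bf Lemma 6.} {\it There is $c>0$, depending only on $\gamma$,
such that if $\lambda^\alpha T^7$ is small enough, then
\begin{equation}\label{dec}
\tn{\hat W_j}\le C\sqrt T\,e^{-cj/T}\,\nu/\lambda,\qquad T\le j\le M .
\end{equation}
In particular, for $C_1\ge3/c$ we have $\tn{\hat W_M}\le C\sqrt T\lambda^2\nu$.}

\medskip{\it Proof.} Put
$y_j=\langle\hat W_j,(T^{-1}+\Re\Gamma)\hat W_j\rangle$, so that
$\|\hat W_j\|^2\le Ty_j$. For $j\ge T$ we have
$G^{-1}\hat W_{j+1}=\lambda A^+\hat W_j$, and therefore
$A\hat W_{j+1}=\lambda(Y-i\Gamma)\hat W_j$. Take the scalar product of the first
equation with $\hat W_{j+1}$ and then the imaginary part. This gives
$$
y_{j+1}=\Im\big\langle(Y-i\Gamma)\hat W_j,\hat W_j\big\rangle
\le\frac{\gamma T}{1+\gamma T}\,y_j+\|Y\hat W_j\|\,\|\hat W_j\| .
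$$
For $T<j<M$ we also have $\hat W_j=\lambda GA^+\hat W_{j-1}$. Lemma 5 and
(\ref{four}) then give
$\|Y\hat W_j\|\le CT^{7/2}\lambda^\alpha\|\hat W_{j-1}\|$. Thus
$$
y_{j+1}\le\Big(1-\frac1{1+\gamma T}+CT^{9/2}\lambda^\alpha\Big)
\max(y_j,y_{j-1}).
$$
If $\lambda^\alpha T^7$ is small, the factor in brackets is at most
$1-\frac1{2(1+\gamma T)}$. Iterate this inequality, starting from
$\max(y_T,y_{T+1})\le C\|\hat W^M\|^2$, and integrate over $x$. \hfill$\Box$

\medskip\noindent{\bf Lemma 7.} {\it Under the conditions of Lemma 6,}
$\ \tn R\le CT^{11/2}\lambda^{1+\alpha}(1+\nu)$.

\medskip{\it Proof.} By (\ref{VW}),
$\hat V=P_{\le T}(\hat W^M-\lambda GA^+\hat W^{M-1})$. Hence (\ref{four}) gives
$\tn{\hat V}\le CT^{3/2}\nu/\lambda$.

Next we estimate $\lambda A\hat V$. Put $\eta=C_2\lambda^2T$ and
$G_0=(x+i\eta-H_0)^{-1}$. By (\ref{k1}) we can fix $C_2$ so large that
$\|\lambda AG_0P_{\le T}\|\le1/2$. By (\ref{k2}) and Plancherel's theorem,
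$\tn{AG_0\psi}\le C\sqrt T$. The first equation in (\ref{VW}) can be written as
$$
\hat V=G_0\big(\psi+\lambda A\hat V+i(\eta-\sigma-\lambda^2\Gamma)\hat V\big).
$$
Apply $\lambda A$ and absorb $\frac12\tn{\lambda A\hat V}$ on the left. We get
$$
\tn{\lambda A\hat V}\le C\lambda\sqrt T+C\lambda^2T\,\tn{\hat V}
\le C\lambda T^{5/2}(1+\nu).
$$
Now $\hat W^M=G(\psi+\lambda A\hat V+\lambda A^+\hat W^{M-1})$, so by
(\ref{four})
$$
\tn{D^\beta\hat W^M}\le CT^{7/2}L^{1/2}\lambda^{2\beta-1}(1+\nu).
$$
Together with Lemma 5 this gives the required bound for
$\lambda^2Y\hat W^{M-1}$. By (\ref{triv}) and Lemma 6, the other two terms of
$R$ are bounded by $C\lambda\sqrt M\,\tn{\hat W_M}\le CTL^{1/2}\lambda^3\nu$,
which is smaller. \hfill$\Box$

\medskip{\it Proof of Theorem 2.} By (\ref{res}),
\begin{equation}\label{fin}
\hat W^M-(\zeta-H)^{-1}\psi=(\zeta-H)^{-1}R .
\end{equation}
Since $H$ is self-adjoint, $\|(\zeta-H)^{-1}\|\le1/\sigma$, and
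$\tn{(\zeta-H)^{-1}\Phi}=\sqrt{\pi/\sigma}$ for every unit vector $\Phi$. The
same holds with $\bar\zeta$ in place of $\zeta$. Hence Lemma 7 gives
$$
\nu\le\sqrt{\pi T}+CT^{13/2}\lambda^\alpha(1+\nu).
$$
When $\lambda^\alpha T^7$ is small, it follows that $\nu\le C\sqrt T$. So
$\tn R\le CT^6\lambda^{1+\alpha}$.

Let $\tau=t/\lambda^2\le1/\sigma$. Take the scalar product of (\ref{fin}) with a
unit vector $\Phi$ and invert the Laplace transform:
\begin{align*}
\big|\big\langle\Phi,e^{-i\tau H_0}\big(P_{\le M}W_\lambda(t)-U_\lambda(t)\big)
\psi\big\rangle\big|
&\le\frac{e^{\sigma\tau}}{2\pi}
\int\big|\langle(\bar\zeta-H)^{-1}\Phi,R\rangle\big|\,dx\\
&\le C\sigma^{-1/2}\tn R\le CT^{13/2}\lambda^\alpha .
\end{align*}
This proves (\ref{main}).

Put $W_j(t)=P_jW_\lambda(t)\psi$. By Plancherel's theorem and (\ref{dec}), the
norm of $W_j$ in $L^2(0,T)$ is at most $CTe^{-cj/T}$ for $T\le j\le M$. For
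$j>T$, (\ref{W}) gives
$$
W_j(t)=-i\int_0^tA^+_\lambda(s)W_{j-1}(s)\,ds-\int_0^t\Gamma W_j(s)\,ds .
$$
Estimate the first integral by the dual form of (\ref{k2}) and the second by the
Schwarz inequality. This proves (\ref{tail}). \hfill$\Box$

\section{The Stochastic Limit for the Evolution Operator}

We use the following realization of the interacting Fock space of
\cite{AL,Sk}. Let ${\cal K}=\bigoplus_{j\ge0}{\cal K}_j$, where
$$
{\cal K}_j=L^2\Big(dp_0\prod_{i=1}^jdt_i\,\mu(p_{i-1},dk_i)\Big),\qquad
p_i=p_{i-1}-k_i .
$$
There is no symmetrization. A function $F(p)$ acts on ${\cal K}_j$ as
multiplication by $F(p_j)$. The creator $B^+(f):{\cal K}_j\to{\cal K}_{j+1}$ is
multiplication by $f(t_{j+1},p_j,k_{j+1})$, and $B(f)$ is its adjoint. These
operators satisfy $B(f_1)B^+(f_2)=\langle f_1,f_2\rangle(p)$ and the analogue of
(\ref{mod}). We identify ${\cal K}_0$ with the states without bosons.

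In this section $f=\theta\varphi$ with $\theta\in L^2(\R)$, and $\varphi$ and
$F$ are bounded and uniformly continuous. By (\ref{triv}) and Lemma 1,
$$
\|A^+_\lambda(f)P_{\le n}\|\le C\sqrt{n+1}\,\|\theta\|_2\|\varphi\|_\infty .
$$
By approximation, the norm in Theorem 1 tends to zero for these test functions
and every fixed $n$. For the test functions of Theorem 1 the diagonal term is
uniformly continuous in $p$, because $|\nabla_pE|\le\Lambda$ on the support of
$g$. It converges uniformly to $\langle f_1,f_2\rangle$. So
$\langle f_1,f_2\rangle$ is again an admissible function $F$, and by
approximation this is true for all our test functions.

If $X$ is a polynomial in the operators $B(f)$, $B^+(f)$, $F(p)$, let
$X_\lambda$ be the same polynomial in $A_\lambda(f)$, $A^+_\lambda(f)$, $F(p)$.
Bring each word to normal order by (\ref{mod}) and Theorem 1. The error of each
step tends to zero in norm, and the same steps are exact on ${\cal K}$. Hence
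\begin{equation}\label{corr}
\lim_{\lambda\to0}\langle\chi,X_\lambda\chi'\rangle=\langle\chi,X\chi'\rangle,
\qquad\chi,\chi'\in{\cal K}_0 .
\end{equation}
This is the theorem of \cite{AAV} for our models. The finite sums
$\Phi=\sum X_i\chi_i$ with $\chi_i\in{\cal K}_0$ are dense in ${\cal K}$. For
such a sum put $\Phi_\lambda=\sum X_{i,\lambda}\chi_i$.

\medskip\noindent{\bf Definition 1.} We write $\Psi_\lambda\to\Psi\in{\cal K}$
if for every $\varepsilon>0$ there is a finite sum $\Phi$ with
$\|\Psi-\Phi\|<\varepsilon$ and
$\limsup_{\lambda\to0}\|\Psi_\lambda-\Phi_\lambda\|<\varepsilon$.

\medskip
By (\ref{corr}), scalar products of convergent families converge, and the limit
is unique. Let $B(s)$ be the operator which sets $t_j=s$ in a function from
${\cal K}_j$ and integrates over $\mu(p_{j-1},dk_j)$. Then
\begin{equation}\label{k3}
\int\|B(s)\Psi\|^2ds\le2\gamma\|\Psi\|^2 .
\end{equation}
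Define the blocks $P_jU(t)P_n$ by the series (\ref{W}), with $B(s)$ in place of
$A_\lambda(s)$ and with the creators understood by duality. This is the normally
ordered series associated with the free stochastic equation
$$
dU=-\big(i\,dB^++i\,dB+\Gamma\,dt\big)U .
$$
Equations of this kind are studied in \cite{Sp,KS,AL}. We use only the series.

\medskip\noindent{\bf Theorem 3.} {\it For every $t\ge0$ these blocks define a
unitary operator $U(t)$ on ${\cal K}$. If $\Psi_\lambda\to\Psi$, then}
$$
U_\lambda(t)\Psi_\lambda\to U(t)\Psi,\qquad
U_\lambda(t)^*\Psi_\lambda\to U(t)^*\Psi,\qquad F(p)\Psi_\lambda\to F(p)\Psi .
$$

{\it Proof.} The last assertion follows from the definition. Expand the
exponentials in (\ref{W}) in power series. Each block becomes a sum of terms
$$
I=\int K(s,r)\,F_0A^+_\lambda(s_m)F_1\cdots A_\lambda^+(s_1)F_m
A_\lambda(r_l)\cdots A_\lambda(r_1)F_{m+l}\;ds\,dr ,
$$
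where $K$ is a scalar kernel on $[0,t]^{m+l}$ and the $F_i$ are powers of
$\Gamma$. In $\langle\Phi,I\Psi\rangle$ move the creators to the left vector.
Apply the Schwarz inequality in $(s,r)$, and then (\ref{k2}) once for each time
variable. This gives, uniformly in $\lambda$,
$$
\|IP_n\|\le C_{n,m,l}\,\|K\|_2\prod_i\|F_i\|_\infty .
$$
By (\ref{k3}) the same bound holds on ${\cal K}$. The power series therefore
converge in norm, and each $K$ may be approximated in $L^2$ by finite sums of
products of functions of one variable. So for all $j,n,\varepsilon$ there is a
polynomial $X$, changing the boson number by $j-n$, such that
$$
\|P_jU(t)P_n-XP_n\|<\varepsilon,\qquad
\sup_\lambda\|P_jW_\lambda(t)P_n-X_\lambda P_n\|<\varepsilon .
$$
By (\ref{main}), $\|P_j(U_\lambda(t)-W_\lambda(t))P_n\|\to0$. Hence, for every
finite sum $\Phi$ and every $j$,
$$
P_jU_\lambda(t)\Phi_\lambda\to P_jU(t)\Phi,\qquad
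P_jU_\lambda(t)^*\Phi_\lambda\to P_jU(t)^*\Phi ,
$$
where $U(t)^*$ is for the moment defined by the adjoint blocks.

By (\ref{main}) and (\ref{tail}), for every $n$,
\begin{equation}\label{tight}
\lim_{j\to\infty}\limsup_{\lambda\to0}\|P_{>j}U_\lambda(t)P_{\le n}\|=0 .
\end{equation}
The same is true of $U_\lambda(t)^*$. Indeed, complex conjugation of the wave
functions turns $e^{i\tau H}$ into the forward evolution with form factor
$\bar g$, and $e^{-i\tau H_0}$ preserves the boson number.

Since $U_\lambda(t)$ is unitary, (\ref{tight}) implies
$\sum_j\|P_jU(t)\Phi\|^2=\|\Phi\|^2$ and $U_\lambda(t)\Phi_\lambda\to U(t)\Phi$.
The same holds for the adjoints. Thus $U(t)$ and $U(t)^*$ extend to mutually
adjoint isometries, so $U(t)$ is unitary. Approximation by finite sums gives the
statement for arbitrary convergent families. \hfill$\Box$

\medskip
By iteration, Theorem 3 gives the limits of all correlation functions of the
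interacting observables $U_\lambda(t)^*F(p)U_\lambda(t)$, in any time order,
between collective vectors.

\section{Emission Cascades}

Sect.~8 of \cite{AAV} argues heuristically that the quanta of a cascade form an
ordered chain, with a single amplitude for each order of emission. For the
particle--boson model this now follows from the Schr\"odinger equation.

Let the initial state $\chi$ be normalized and contain no bosons. Only the terms
with $l=0$ remain in (\ref{W}). By Theorem 2, for $t\le T$,
\begin{multline*}
U_\lambda(t)\chi=\sum_{m=0}^M(-i)^m\int_{0<s_1<\dots<s_m<t}
e^{-(t-s_m)\Gamma}A^+_\lambda(s_m)\cdots\\
\cdots e^{-(s_2-s_1)\Gamma}A_\lambda^+(s_1)e^{-s_1\Gamma}\chi\;ds
+O(\lambda^\alpha T^7),
\end{multline*}
with the error measured in the norm of the whole system. For fixed $t$ this
state converges to the vector of ${\cal K}$ whose $m$-th component is
$$
(-i)^m\,{\bf 1}(0<t_1<\dots<t_m<t)\,\chi(p_0)
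\prod_{i=0}^me^{-(t_{i+1}-t_i)\Gamma(p_i)},\qquad t_0=0,\quad t_{m+1}=t .
$$
The physical wave function is symmetric in the bosons for every $\lambda$.
Nevertheless, by Theorem 1, different orders of emission do not interfere in the
limit.

Since $2\Re\Gamma(p)=\mu(p,\R^3)$, the squared modulus of the limit vector is
the path density of the Markov process $p(t)$ which starts with the law
$|\chi|^2$ and jumps from $p$ to $p-k$ at the rate $\mu(p,dk)$. Theorem 3 gives
$$
\lim_{\lambda\to0}\big\langle e^{-itH/\lambda^2}\chi,\,
F(p)\,e^{-itH/\lambda^2}\chi\big\rangle={\bf E}\,F(p(t)) .
$$
This is the spatially homogeneous form, at zero temperature, of the Boltzmann
equation of Sect.~2. Here it holds also for $\omega(k)=|k|$ and for the Nelson
form factor. In that case $\mu(p,\cdot)=0$ for $|p|\le1$, and the cascade is the
Cherenkov radiation of a supersonic particle. The limit vector also retains the
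phases given by the level shift $\Im\Gamma$, which the Boltzmann equation does
not describe.

\begin{thebibliography}{99}

\bibitem{vH} L. van Hove, Physica {\bf 21} (1955) 517.

\bibitem{AFL} L. Accardi, A. Frigerio, Y.G. Lu, The weak coupling limit as a
quantum functional central limit, Commun. Math. Phys. {\bf 131} (1990) 537.

\bibitem{DD} J. Derezi\'nski, W. De Roeck, Extended weak coupling limit for
Pauli--Fierz operators, Commun. Math. Phys. {\bf 279} (2008) 1; math-ph/0610054.

\bibitem{AL} L. Accardi, Y.G. Lu, The Wigner semi-circle law in quantum electro
dynamics, Commun. Math. Phys. {\bf 180} (1996) 605.

\bibitem{Go} J. Gough, The stochastic sector of interacting-free quantum field
theory, quant-ph/0309098.

\bibitem{AKV} L. Accardi, S.V. Kozyrev, I.V. Volovich, Dynamical $q$-deformation
in quantum theory and the stochastic limit, math/9807137.

\bibitem{Sk} M. Skeide, Hilbert modules in quantum electro dynamics and quantum
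probability, Commun. Math. Phys. {\bf 192} (1998) 569.

\bibitem{Ko} S.V. Kozyrev, $q$-Deformation and free statistics for interaction
of a field and a particle, arXiv:2001.01602.

\bibitem{AAV} L. Accardi, I.Ya. Aref'eva, I.V. Volovich, Non-equilibrium quantum
field theory and entangled commutation relations, hep-th/9905035.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau, Superdiffusivity
of asymmetric exclusion process in dimensions one and two, Commun. Math. Phys.
{\bf 244} (2004) 455.

\bibitem{CGT} G. Cannizzaro, M. Gubinelli, F. Toninelli, Gaussian fluctuations
for the stochastic Burgers equation in dimension $d\ge2$, Commun. Math. Phys.
{\bf 405} (2024).

\bibitem{Er} L. Erd\H os, Linear Boltzmann equation as the long time dynamics of
an electron weakly coupled to a phonon field, J. Stat. Phys. {\bf 107} (2002)
1043; math-ph/0108025.

\bibitem{ESY} L. Erd\H os, M. Salmhofer, H.-T. Yau, Quantum diffusion of the
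random Schr\"odinger evolution in the scaling limit, Acta Math. {\bf 200} (2008)
211.

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. {\bf 162} (1966) 258.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations I, Geom.
Funct. Anal. {\bf 3} (1993) 107.

\bibitem{He} F. Hern\'andez, Quantum diffusion via an approximate semigroup
property, arXiv:2206.12998.

\bibitem{BDH} A. Black, R. Drogin, F. Hern\'andez, Self-consistent equations and
quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{QD} Quantum diffusion at fixed weak disorder in the three-dimensional
Anderson model, preprint, arXiv:2612.44282.

\bibitem{Sp} R. Speicher, Stochastic integration on the full Fock space with the
help of a kernel calculus, Publ. RIMS {\bf 27} (1991) 149.

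\bibitem{KS} B. K\"ummerer, R. Speicher, Stochastic integration on the Cuntz
algebra $O_\infty$, J. Funct. Anal. {\bf 103} (1992) 372.

\end{thebibliography}

\end{document}
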